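# Smooth invariant foliations and Koopman eigenfunctions at saddles of noninvertible maps and semiflows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buza proved that finitely many nonresonance conditions give smooth invariant foliations and Koopman eigenfunctions at a *stable* equilibrium of a semiflow on a Banach space. At unstable equilibria he obtained only continuous ones. We prove existence in every finite class $C^k$ at hyperbolic unstable equilibria, under the same nonresonance conditions up to an explicit order $O(k)$. We assume no invertibility, compactness or bunching. Examples show that the result fails for $k=\infty$, that hyperbolicity is needed, and that our order for maps with countable spectrum cannot be lowered in general.

## 1. Previous results

Banach spaces are real, and spectra are those of the complexifications. Let $f$ be a smooth map near $0\in X$, with $f(0)=0$ and $A=Df(0)$. Let $X=X_0\oplus X_1$ be a closed splitting with $X_0\ne0$ and $AX_1\subset X_1$, and let $P_0$ be the projection onto $X_0$. Put $A_1=A|_{X_1}$ and assume that $A_0=P_0A|_{X_0}$ is invertible.

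An *invariant $C^k$ foliation tangent to $X_1$* consists of the level sets of a $C^k$ map $\pi$ into $X_0$ such that, for some map $g$,
$$\pi(0)=0,\qquad D\pi(0)=P_0,\qquad \pi\circ f=g\circ\pi\quad\text{near }0. \tag{1}$$
The nonresonance condition of order $N$ is
$$\sigma(A_0)^{i-j}\sigma(A_1)^j\cap\sigma(A_0)=\emptyset\qquad(2\le i\le N,\ 1\le j\le i). \tag{NR$_N$}$$

Buza [Bu, Theorems 2.1 and 2.6] solves (1) and its semiflow version when $\sigma(A)$ and $\sigma(A_0)^{-1}\sigma(A)^{N+1}$ lie in the open unit disc and (NR$_N$) holds. This extends finite-dimensional results of Szalai [Sz] and Kvalheim–Revzen [KR].

At unstable equilibria, the best results I know are of three kinds.

- **Invertible systems.** The Sternberg–Chen theorem and its finitely smooth versions apply in finite dimensions [St, Ch, BK]. Belitskii [Be] and Rayskin [Ra] treat diffeomorphisms of Banach spaces with suitable extension properties. See [ZZJ] for $C^{1,\beta}$ linearization.
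- **Noninvertible systems.** If $X_1$ corresponds to the spectrum inside a circle, there is an invariant foliation with smooth leaves [CLL, CHT]. Without bunching inequalities, these constructions do not give a differentiable $\pi$. They yield the $C^0$ eigenfunctions of [Bu, §3.2].
- **Analytic systems.** Siegel-type theorems [Ze, Ni] require infinitely many small-divisor inequalities.

The recent refinements [KL, LXZZ] concern finite-dimensional maps with invertible derivative. To my knowledge, no earlier theorem gives $C^k$ solutions of (1) at saddles of noninvertible systems from finitely many nonresonance conditions.

## 2. Results

Call $0$ a **saddle** if $\sigma(A)$ misses the unit circle and the unstable space in $X=X_u\oplus X_s$ is nonzero. Throughout we assume:

**(B)** There is a $C^\infty$ function $\chi:X_u\to[0,1]$ with bounded support and bounded derivatives, equal to $1$ near $0$.

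This is automatic if $\dim X_u<\infty$ or $X$ is a Hilbert space.

Write spr for the spectral radius and put
$$\lambda=\operatorname{spr}A_s,\quad \mu=\operatorname{spr}A_u,\quad \nu=1/\operatorname{spr}A_u^{-1},\quad a=\operatorname{spr}A_0^{-1},\quad b=\operatorname{spr}A_0.$$
Thus $\lambda<1<\nu\le\mu$ and $ab\ge1$.

Fix an integer $k\ge1$. An integer $N$ is **$k$-admissible** if $N=m+n$, with integers $m,n\ge0$, and some $\rho\in(0,1)$ satisfies
$$\max(\lambda^{m+1},\rho)<\frac1{a\mu^k},\qquad b\nu^{-(n+1)}<\rho,\qquad \rho\notin|\sigma(A_s)|^j\quad(1\le j\le m). \tag{2}$$
These inequalities force $n\ge k$. Every integer larger than an admissible one is admissible.

We also define an order that depends only on the five spectral radii. Choose successively the least integers $m\ge0$, $d\ge1$, $n\ge0$ with
$$a\mu^k\lambda^{m+1}<1,\qquad \mu^d>\max(a\mu^k,a^m),\qquad \nu^{n+1}>b\mu^d,$$
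and set
$$\ell_k=\max(m+n,\ 2m+2d+1)=O(k).$$

A local semiflow $\varphi$ fixing $0$ is **of class $C^r$** if, for some $\tau>0$, the orbit map $x\mapsto\varphi_\cdot(x)$ is $C^r$ from a neighbourhood of $0$ into $C([0,\tau];X)$. The same then holds for every $\tau$. An identity $\pi\circ\varphi_t=\vartheta_t\circ\pi$ holds **locally** if it holds as long as the orbit stays in a fixed neighbourhood of $0$. It suffices to check this for $t\in[0,\tau]$.

**Theorem A.** *Let $0$ be a saddle, and let $N$ be either $\ell_k$ or any $k$-admissible integer. There is a finite $r_0$, depending only on $k$, $N$, $\sigma(A)$ and $\sigma(A_0)$, with the following properties.*

1. *If $f$ is $C^{r_0}$ and (NR$_N$) holds, then (1) has a $C^k$ solution $\pi$ with $g$ a polynomial of degree at most $N$. One can omit from $g$ every degree $i\ge2$ for which $\sigma(A_0)^i\cap\sigma(A_0)=\emptyset$.*
2. *Let $f=\varphi_\tau$ for a semiflow of class $C^{r_0}$ with $D\varphi_t(0)X_1\subset X_1$ for all $t$. Assume (NR$_{N+1}$). Assume also that $t\mapsto D^i(\varphi_t|_{X_0})(0)$ is norm continuous for $i\le N+1$, which is automatic if $\dim X_0<\infty$. Then there is a $C^k$ map $\pi$, with $\pi(0)=0$ and $D\pi(0)=P_0$, such that locally*
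$$\pi\circ\varphi_t=\vartheta_t\circ\pi,$$
*where $\vartheta$ is the flow of a polynomial vector field. This field can be taken linear if $\sigma(A_0)^i\cap\sigma(A_0)=\emptyset$ for $2\le i\le N+1$.*

If $\sigma(A)$ is countable, the last condition in (2) excludes only countably many $\rho$. Moreover $a\mu^k\ge1$, because $b\le\mu$. In this case $N=m+n$ is admissible as soon as
$$a\mu^k\lambda^{m+1}<1,\qquad ab\mu^k<\nu^{n+1}. \tag{3}$$
Setting $\mu=1$ in the first inequality and taking $N=m$ gives Buza's condition for the stable case.

**Corollary B.** *Let $\varphi$ be of class $C^r$ for every $r$. Suppose the semigroup $D\varphi_t(0)$ is eventually compact, with generator $\Gamma$. Suppose the real parts of the eigenvalues lie in $(-\infty,-\omega_s]\cup[\omega_-,\omega_+]$, where $\omega_s,\omega_\pm>0$, and that at least one is positive. Let $\Lambda\in\sigma(\Gamma)$ and*
$$N=\Big\lfloor\frac{k\omega_+-\operatorname{Re}\Lambda}{\omega_s}\Big\rfloor+\Big\lfloor\frac{k\omega_+}{\omega_-}\Big\rfloor .$$
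*Assume that $\Lambda$ is not a sum of $i$ eigenvalues, repetitions allowed, for $2\le i\le N$. Then for each left eigenvector $\xi:X\to\mathbb C$ belonging to $\Lambda$ there is a $C^k$ function $\psi$ with*
$$\psi(0)=0,\qquad D\psi(0)=\xi,\qquad \psi\circ\varphi_t=e^{\Lambda t}\psi\quad\text{locally}.$$

The corollary applies to hyperbolic unstable steady states of the Navier–Stokes equations on smooth bounded domains in dimensions two and three. Use the fractional power space $X^\alpha$ with $3/4<\alpha<1$ [He, §3.8]. The nonlinearity is a bounded quadratic map $X^\alpha\to X^0$, so the implicit function theorem, applied to the variation-of-constants formula, makes the orbit map smooth. The linearization is sectorial with compact resolvent.

Both results follow from a Sternberg–Chen theorem for noninvertible systems.

**Theorem C.** *Let $0$ be a saddle of $f$. Let $A_0$ be an invertible operator on any Banach space $Y$, and let $N$ be $k$-admissible. There is a finite $r_0$, depending only on $k$, $N$ and the spectra, such that the following holds for every $C^{r_0}$ germ $p:(X,0)\to(Y,0)$.*

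1. *Suppose $f$ and $g:(Y,0)\to(Y,0)$ are $C^{r_0}$, $Dg(0)=A_0$, and $p\circ f-g\circ p=O(|x|^{N+1})$. Then there is a $C^k$ map $\pi$ with the same $k$-jet at $0$ as $p$ and with $\pi\circ f=g\circ\pi$ near $0$.*
2. *Suppose $f=\varphi_\tau$ for a semiflow of class $C^{r_0}$. Let $\vartheta$ be the flow of a $C^\infty$ field $V$ with $V(0)=0$ and $D\vartheta_\tau(0)=A_0$. Suppose $p\circ\varphi_t-\vartheta_t\circ p=O(|x|^{N+2})$ for each $t\in[0,\tau]$. Then there is a $C^k$ map $\pi$ with the same $k$-jet as $p$ and with $\pi\circ\varphi_t=\vartheta_t\circ\pi$ locally.*

In the stable case, [Bu] also gives uniqueness and $C^\infty$ solutions. Neither extends to saddles.

**Proposition D.**

- *(a) There is a $C^\infty$ semilinear parabolic system with a saddle satisfying (NR$_N$) for all $N$, whose time-one map has no $C^\infty$ solution of (1).*
- *(b) For each $k\ge2$ there are a polynomial map and an order $N=m+n$ satisfying (3), such that (NR$_{N-1}$) holds and (1) has no $C^k$ solution.*
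- *(c) There is an analytic map with a nonhyperbolic fixed point satisfying (NR$_N$) for all $N$, for which (1) has no $C^1$ solution.*
- *(d) At a nonresonant saddle, even $C^\infty$ invariant foliations need not be unique.*

I do not claim that $r_0$, the general bound $\ell_k$, or the extra order in Theorem A(2) is optimal.

**Method.** Correcting along the unstable manifold and then iterating forward is classical [St, Ch, BK]. The classical first step uses $A_s^{-1}$, which is unavailable here. We instead construct a family of functions that decay very fast along orbits (§4.3), and solve the equation modulo that family (§4.4). The rescaling follows [CFL], and the formal computation for maps follows [Bu].

## 3. Reduction to Theorem C

**Lemma 1 (nonresonance supplies a gap).** *If (NR$_{\ell_k}$) holds, then $\ell_k$ is $k$-admissible.*

*Proof.* Take $m,d,n$ from the definition of $\ell_k$, and put $\rho=\mu^{-d}$. Only the last condition in (2) needs checking.

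Suppose $|z_1\cdots z_j|=\mu^{-d}$ with $z_l\in\sigma(A_s)$ and $j\le m$. The $z_l$ cannot all lie in $\sigma(A_0)$, since their product would then have modulus at least $a^{-j}>\mu^{-d}$. As $\sigma(A)\subset\sigma(A_0)\cup\sigma(A_1)$, some $z_l$ lies in $\sigma(A_1)$.

Choose $w\in\sigma(A_u)$ with $|w|=\mu$, and any $\Lambda\in\sigma(A_0)$. All the spectra are invariant under conjugation, so
$$\Lambda=\Lambda\,(w\bar w)^d\prod_{l=1}^j z_l\bar z_l$$
is a forbidden resonance of order $2j+2d+1\le\ell_k$. ∎

We use a standard spectral fact. On a space of multilinear maps, composition with an operator in one argument, or on the left, has spectrum contained in that of the operator. These compositions commute. The spectrum of a sum or product of commuting operators lies in the sum or product of their spectra [Ru, Theorem 11.23]. The resulting inclusions pass to homogeneous and bihomogeneous polynomials by symmetrization.

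**Proof of Theorem A(1).** By Lemma 1, $N$ is admissible. We solve $p\circ f=g\circ p$ in $N$-jets, starting from $p_1=P_0$ and $g_1=A_0$. In degree $i$ the equation is
$$g_i\circ P_0+A_0p_i-p_i\circ A=\text{terms already determined}.$$
Decompose $p_i=\sum_jp_{i,j}$ by degree $j$ in the $X_1$ variable. Composition with $A$ does not raise $j$, so the system is triangular. Its $j$th diagonal block has spectrum in
$$\sigma(A_0)-\sigma(A_0)^{i-j}\sigma(A_1)^j.$$
By (NR$_N$), the terms $p_{i,i},\dots,p_{i,1}$ are uniquely determined. The remaining equation is
$$g_i+A_0p_{i,0}-p_{i,0}\circ A_0=\text{known terms}.$$
It has a unique solution with $p_{i,0}=0$. If $\sigma(A_0)^i\cap\sigma(A_0)=\emptyset$, it also has a unique solution with $g_i=0$. Now apply Theorem C(1). ∎

**Proof of Theorem A(2).** Work in $(N+1)$-jets. Let $(p,g)$ be the unique formal solution with $Dp(0)=P_0$ and $p|_{X_0}=\mathrm{id}$. Put $J_t=(p\circ\varphi_t)|_{X_0}$. Its linear parts $A_0(t)$ form a norm-continuous semigroup, so they are invertible.

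Since $\varphi_t$ commutes with $f$, the pair $(J_t^{-1}\circ p\circ\varphi_t,\ J_t^{-1}\circ g\circ J_t)$ is another normalized solution. Hence $p\circ\varphi_t=J_t\circ p$, and therefore $J_{t+t'}=J_t\circ J_{t'}$.

The linear operators $Q\mapsto Q\circ J_t$ form a norm-continuous semigroup on the Banach space of jets $(X_0,0)\to(X_0,0)$. So $J_t$ is differentiable in $t$, and $\dot J_t=V\circ J_t$ with $V=\dot J_0$. By uniqueness for this differential equation, $J_t$ is the jet of the flow of the polynomial field $V$. Apply Theorem C(2).

Under the additional nonresonance conditions, take instead the unique $p$ with $Dp(0)=P_0$ and $p\circ f=A_0p$. Uniqueness gives $A_0(t)^{-1}p\circ\varphi_t=p$, and Theorem C(2) applies with a linear field. ∎

**Proof of Corollary B.** For an eventually compact semigroup, $\sigma(\Gamma)$ consists of eigenvalues of finite multiplicity, with finitely many in each right half-plane, and the spectral mapping theorem holds [EN, §§IV.3, V.3]. In particular (B) holds.

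For all but countably many $\tau>0$, the operator $A=D\varphi_\tau(0)$ satisfies $e^{\tau\Lambda}\notin\sigma(A)^i$ for $2\le i\le N$. Fix such a $\tau$. Then $P\mapsto e^{\tau\Lambda}P-P\circ A$ is invertible on complex-valued homogeneous polynomials of these degrees. So there is a polynomial $p=\xi+\cdots$ with $p\circ\varphi_\tau-e^{\tau\Lambda}p=O(|x|^{N+1})$.

Take $Y=\mathbb C$ and $A_0=e^{\tau\Lambda}$. Then $a\mu^k\ge1$, and (3) holds with $m,n$ the two summands of $N$. Theorem C(1) gives a $C^k$ map with $\pi\circ\varphi_\tau=e^{\tau\Lambda}\pi$. Following Sternberg's averaging argument, put
$$\psi=\frac1\tau\int_0^\tau e^{-\Lambda t}\,\pi\circ\varphi_t\,dt .$$
This function is $C^k$ and $D\psi(0)=\xi$. Periodicity of the integrand in $t$ gives $\psi\circ\varphi_t=e^{\Lambda t}\psi$. ∎

## 4. Proof of Theorem C for maps

We write $C^j_b$ for maps with bounded continuous derivatives of orders $0,\dots,j$, and $\|\cdot\|_j$ for the norm.

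### 4.1. Constants and coordinates

Increase $a,b,\lambda,\mu$ slightly and decrease $\nu$ slightly, keeping (2) and $\lambda<1<\nu$. Choose equivalent norms such that
$$\|A_s\|<\lambda,\quad\|A_u\|<\mu,\quad\|A_u^{-1}\|<\nu^{-1},\quad\|A_0\|<b,\quad\|A_0^{-1}\|<a.$$
Write $x=(u,s)$, $|x|=\max(|u|,|s|)$ and $U_\delta=\{|x|<\delta\}$. Dilate $\chi$ so that it vanishes for $|u|\ge1$.

Fix $\theta<1$, and then an integer $q\ge N+1$, such that
$$\max(\rho,\lambda^{m+1})<\theta<\frac1{a\mu^k},\qquad (a\theta)^{1-k/q}\max(1,a)^{k/q}\mu^k<1. \tag{4}$$
Put $r=q+m$ and $r_0=r+1$.

The local stable and unstable manifolds are $C^r$ graphs tangent to $X_s$ and $X_u$. This does not require invertibility [HPS, §5]. Straighten both, so that $f_u(0,s)=0$ and $f_s(u,0)=0$. Near $0$ we then have
$$|f_s(x)|\le\lambda|s|,\qquad |f_u(x)|\ge\nu|u|,\qquad\|Df(x)\|\le\mu. \tag{5}$$
A **segment in $U_\delta$** is a sequence $x_0,\dots,x_i\in U_\delta$, with $i\ge0$ and $x_{l+1}=f(x_l)$.

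Replace each of $f,g,p$ by its rescaling $x\mapsto\varepsilon^{-1}h(\varepsilon x)$. On every fixed ball the nonlinear parts tend to zero in $C^r_b$ as $\varepsilon\to0$, and that of $g$ does so in $C^{r+1}_b$. Until $\varepsilon$ is fixed in §4.4, constants are independent of $\varepsilon$, and $o(1)$ refers to $\varepsilon\to0$.

Let $\Omega$ be the open unit ball of $X_u$, put $F(u)=f_u(u,0)$, and let $G=F^{-1}:\Omega\to\Omega$. Then
$$\|D^lG^i\|_0\le C\nu^{-i}\qquad(1\le l\le r,\ i\ge0). \tag{6}$$
For $l=1$ this follows from $\|DG\|_0\le\nu^{-1}$. For larger $l$, induction and the chain rule give $\|D^lG^{i+1}\|_0\le\nu^{-1}\|D^lG^i\|_0+C\nu^{-2i}$, which implies (6).

### 4.2. Jets along the unstable manifold

For a Banach space $Y'$, let $\mathcal J(Y')$ consist of the functions
$$H(v,s)=\sum_{j=0}^mH_j(v)(s),$$
where $H_j$ is a $C^{r-j}_b$ map from $\Omega$ to the $j$-homogeneous polynomials $X_s\to Y'$. It is a Banach space with norm $\sum_j\|H_j\|_{r-j}$, and its elements are $C^q$ functions. Let $T$ denote the Taylor polynomial of degree $m$ in $s$ at $s=0$. Define
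$$\mathcal GH(v,s)=H(Gv,s),\qquad SH(v,s)=H(v,A_ss),\qquad \mathcal SH=T\big[H(f(Gv,s))\big].$$
By (6), the powers $\mathcal G^i$ are uniformly bounded.

**Lemma 2.** *The operator $\mathcal S$ is bounded on $\mathcal J(Y')$ and does not lower degree in $s$. The operator $\mathcal R=\mathcal S-S$ has norm $o(1)$.*

*Proof.* Write $f(Gv,s)=(v+\alpha,\ A_ss+\beta)$. The functions $\alpha,\beta$ vanish at $s=0$ and are $o(1)$ in $C^r_b$. We have
$$\mathcal SH=T\sum_{i+j\le m}\frac1{i!}\big(D^iH_j(v)[\alpha^i]\big)(A_ss+\beta).$$
The $(i,j)$ term contains only degrees at least $i+j$. Hence the coefficient of degree $l$ involves only derivatives $D^iH_j$ with $i+j\le l$, and Taylor coefficients of $\alpha,\beta$ of degree at most $l$. All of these lie in $C^{r-l}_b$. Every term other than $H_l(v)\circ A_s$ contains a coefficient of $\alpha$ or $\beta$. ∎

Let $\mathcal J^N\subset\mathcal J(Y)$ be the closed subspace of functions that are $O(|x|^{N+1})$. Equivalently, $H_j(v)=O(|v|^{N+1-j})$ for each $j$. It is preserved by $\mathcal G$, $S$ and $\mathcal S$.

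For $H\in\mathcal J^N$ and $l\le n+1$, Taylor's formula gives $\|D^lH_j(v)\|\le C\|H\||v|^{n+1-l}$. In the chain rule for $H_j\circ G^i$, the factor $D^lH_j$ is accompanied by $l$ derivatives of $G^i$. So (6) gives
$$\|\mathcal G^i\|_{\mathcal L(\mathcal J^N)}\le C\nu^{-(n+1)i}. \tag{7}$$

Let $Z$ be the space of polynomials $X_s\to Y$ of degree at most $m$. On $Z$, the spectrum of $S$ lies in $\{1\}\cup\bigcup_{j=1}^m\sigma(A_s)^j$. By (2) this misses the circle of radius $\rho$. Hence there is an invariant splitting $Z=Z_+\oplus Z_-$ with
$$\operatorname{spr}S_+^{-1}<\rho^{-1},\qquad\operatorname{spr}S_-<\rho. \tag{8}$$
The projections $Q_\pm$ preserve degree and commute with left multiplication by $A_0$. Renorm $Z_-$ so that $\|S_-\|<\rho$.

### 4.3. Functions that decay fast along orbits

Identify an operator $W(v):Z_-\to Z$ with the polynomial $s\mapsto W(v,s)\in\mathcal L(Z_-,Y)$. Let $\iota:Z_-\to Z$ be the inclusion. Let $\mathcal M$ be the closed subspace of those $M\in\mathcal J(\mathcal L(Z_-,Y))$ for which every $M(v)$ maps into $Z_+$ and does not lower degree.

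Pointwise left composition with $M\in\mathcal M$ is bounded in the $\mathcal J$ norms by $C\|M\|$. Indeed, the output of degree $j$ uses $M_j\in C_b^{r-j}$ and inputs of degrees $l\le j$, which lie in $C_b^{r-l}\subset C_b^{r-j}$.

**Lemma 3.** *For small $\varepsilon$ there is $M\in\mathcal M$ with $\|M\|\le1$ such that $W=\iota+M$ satisfies*
$$\|W(x_i)\|\le C\theta^i \tag{9}$$
*on all segments in a fixed neighbourhood of $0$.*

*Proof.* We solve
$$\mathcal SW=(\mathcal GW)K,\qquad K:=Q_-\mathcal SW=S_-+Q_-\mathcal RW. \tag{10}$$
The $Z_-$ component holds by the definition of $K$. The $Z_+$ component is
$$S_+M-(\mathcal GM)S_-=-Q_+\mathcal R(\iota+M)+(\mathcal GM)Q_-\mathcal R(\iota+M).$$
By (8), the operator on the left has the uniformly bounded inverse
$$M\mapsto\sum_{i\ge0}S_+^{-i-1}(\mathcal G^iM)S_-^i$$
on $\mathcal M$. By Lemma 2, the right side maps the unit ball of $\mathcal M$ into $\mathcal M$, with supremum and Lipschitz constant $o(1)$. The contraction principle gives $M$. Also $\|K(v)\|\le\rho$ for small $\varepsilon$.

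Since $q\ge m+1$, equation (10) and Taylor's formula give, near $0$,
$$W(f(x))=W(x)K(Fu)+O(|s|^{m+1}).$$
Along a segment, therefore, $\|W(x_{l+1})\|\le\rho\|W(x_l)\|+C\lambda^{(m+1)l}$. Now (9) follows from (4). ∎

### 4.4. Solving modulo these functions

**Lemma 4.** *There is a $C^q$ map $\hat p=p+O(|x|^{N+1})$ whose error $\Delta=\hat p\circ f-g\circ\hat p$ satisfies*
$$|\Delta(x_i)|\le C\theta^i|x_i|^n \tag{11}$$
*on all segments in a fixed neighbourhood of $0$.*

*Proof.* We seek $\hat p=p+H$, with $H$ in the space $\mathcal J^N_+$ of $Z_+$-valued elements of $\mathcal J^N$. Put $\tilde g=g-A_0$ and $\mathcal E(H)=T[\Delta(Gv,s)]$. Then
$$\mathcal E(H)=\mathcal E(0)+\mathcal SH-A_0\mathcal GH-\mathcal G\mathcal N(H),\qquad \mathcal N(H)=T[\tilde g(p+H)-\tilde g(p)].$$
By hypothesis $\mathcal E(0)\in\mathcal J^N$, and after rescaling its norm is $o(1)$.

The map $\mathcal N$ preserves $\mathcal J^N$, and has supremum and Lipschitz constant $o(1)$ on the unit ball. To see this, put $P=Tp+H$ and $P^0(v)=P(v,0)$, and write
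$$T\tilde g(P)=T\sum_{i\le m}\frac1{i!}D^i\tilde g(P^0)[(P-P^0)^i].$$
The coefficient of degree $l$ involves only $i\le l$ and coefficients of $P$ of degree at most $l$. As a map into $C_b^{r-l}$, it is therefore Lipschitz in $H$ with constant at most $C\|\tilde g\|_{r+1}=o(1)$. The order of vanishing follows from $|\tilde g(p+H)-\tilde g(p)|\le C|H|$.

Put $\Pi(v)=Q_+-M(Gv)Q_-$. This is the projection onto $Z_+$ whose kernel is the range of $W(Gv)$. It does not lower degree, so it is uniformly bounded on $\mathcal J^N$. The equation $\Pi\mathcal E(H)=0$ reads
$$(S_+-A_0\mathcal G)H=-\Pi\big[\mathcal E(0)+\mathcal RH-\mathcal G\mathcal N(H)\big].$$
On $\mathcal J_+^N$ the left side has inverse $\sum_{i\ge0}S_+^{-i-1}A_0^i\mathcal G^i$. This series is uniformly bounded by (7), (8) and $b\nu^{-(n+1)}<\rho$. The contraction principle gives a solution for small $\varepsilon$. Fix such an $\varepsilon$.

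We now have $\mathcal E(H)(v)=W(Gv)\zeta(v)$, where $\zeta=Q_-\mathcal E(H)=O(|v|^{n+1})$. Also $\Delta$ is $C^{N+1}$ with zero $N$-jet, so $D^{m+1}\Delta=O(|x|^n)$. Thus
$$\Delta(x)=W(x)\zeta(Fu)+O(|s|^{m+1}|x|^n).$$
Together with (4), (5) and (9), this proves (11). ∎

### 4.5. Removing the remaining error

We use the interpolation inequality on a ball of a Banach space:
$$\|h\|_j\le C\|h\|_0^{1-j/q}\|h\|_q^{j/q}. \tag{12}$$
To prove it on the unit ball, fix $x$ and $0<t\le1$. On the ball of radius $t$ about $(1-t)x$, the Taylor polynomial of $h$ at $x$ of degree $q-1$ is bounded by $\|h\|_0+Ct^q\|h\|_q$. Restriction to lines and polarization give $\|D^jh(x)\|\le Ct^{-j}(\|h\|_0+t^q\|h\|_q)$. Take $t^q=\|h\|_0/\|h\|_q$.

**Lemma 5.** *Let $0<\delta'<\delta$, with $f\in C^q_b(U_\delta)$ satisfying (5). Let $\Phi:U_\delta\times\{y\in Y:|y|<\eta\}\to Y$ be $C^q_b$. Suppose that:*

- *$\|D_y\Phi\|\le a$;*
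- *$\Phi(x,0)=0$ for $|u|\ge\delta'$, and $\Phi(x,0)=O(|x|^{k+1})$;*
- *$|\Phi(x_i,0)|\le\kappa\theta^i$ on all segments in $U_\delta$, where $\kappa':=\kappa/(1-a\theta)<\eta$.*

*Then there is a $C^k$ map $h$ on $\{|s|<\delta\}$ with*
$$h(x)=\Phi(x,h(f(x)))\qquad(x\in U_\delta).$$
*It vanishes for $|u|\ge\delta'$, has zero $k$-jet at $0$, and satisfies $|h(x_i)|\le\kappa'\theta^i$ on segments in $U_\delta$.*

*Proof.* Put $h_0=0$ and $h_{l+1}(x)=\Phi(x,h_l(f(x)))$ on $U_\delta$, extended by zero to $\{|s|<\delta\}$. Since $|f_u(x)|\ge|u|$, each $h_l$ vanishes for $|u|\ge\delta'$, so the extension is $C^q_b$.

For any segment, either $f(x_i)$ prolongs it, or every $h_l$ vanishes at $f(x_i)$. Induction on $l$ therefore gives
$$|h_l(x_i)|\le\kappa'\theta^i,\qquad |(h_{l+1}-h_l)(x_i)|\le\kappa(a\theta)^l\theta^i.$$
So the iteration is well defined and converges uniformly. Each $h_l$ is $O(|x|^{k+1})$. It remains to prove convergence in $C^k_b$.

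Call $\limsup_l l^{-1}\log c_l$ the *rate* of a sequence $c_l\ge0$. Let $\gamma_j$ be the rate of $1+\|h_l\|_j$. The chain rule gives, for $1\le j\le q$,
$$\|D^jh_{l+1}\|_0\le a\mu^j\|D^jh_l\|_0+C\sum\prod_c\|h_l\|_{j_c}. \tag{13}$$
The sum is finite, empty products are allowed, and in each product $1\le j_c<j$ and $\sum_cj_c\le j$. By induction on $j$, every $\gamma_j$ is finite.

By (12), the rate of $\|h_{l+1}-h_l\|_j$ is at most
$$(1-j/q)\log(a\theta)+(j/q)\gamma_q. \tag{14}$$
Suppose $\gamma_q>0$. Since $a\theta<1$, summing the differences gives $\gamma_j<(j/q)\gamma_q$ for $1\le j<q$. Every product in (13), with $j=q$, then has rate strictly below $\gamma_q$. This forces $\gamma_q\le\log(a\mu^q)$.

In all cases, therefore, $\gamma_q\le\log\max(1,a)+q\log\mu$. By (4), the quantity (14) is negative for $j=k$. Hence $h_l$ converges in $C^k_b$. ∎

**End of the proof of Theorem C(1).** Put $E=g^{-1}\circ\hat p\circ f-\hat p$, so that $|E|\le C|\Delta|$. Define
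$$\Phi(x,y)=g^{-1}\big(\hat p(f(x))+y\big)-g^{-1}\big(\hat p(f(x))\big)+\chi(2u/\delta)E(x).$$
Choose $\eta$ small, and then $\delta$ small. By (11) and $n\ge1$, Lemma 5 applies with $\delta'=\delta/2$ and $\kappa=C\delta$. Near $0$ its equation says
$$\hat p+h=g^{-1}\circ(\hat p+h)\circ f.$$
Take $\pi=\hat p+h$, and undo the rescaling and the change of coordinates. ∎

## 5. Proof of Theorem C for semiflows

In [Bu], the passage from maps to semiflows rests on uniqueness, which fails here. We argue directly.

Normalize $\tau=1$ and put $g=\vartheta_1$. Replace $n,N$ by $n+1,N+1$. Then $b\nu^{-n}<\rho$, and the assumed errors are $O(|x|^{N+1})$. Carry out §§4.1–4.4, preserving this strict inequality. Constants below are independent of $t\in[0,1]$ and of small $\delta$.

There is $L>1$ such that, near $0$,
$$|\varphi_tx|\le L|x|,\qquad L^{-1}|u(x)|\le|u(\varphi_tx)|\le L|u(x)|. \tag{15}$$
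Indeed, the $\varphi_t$ are uniformly Lipschitz. If $u(x)=0$, the $f$-orbit of $\varphi_tx$ stays near $0$, so (5) forces $u(\varphi_tx)=0$. This gives the upper bounds. The lower bound follows from $|u(x)|\le|u(\varphi_{1-t}\varphi_tx)|$.

In particular, $\varphi_t$ maps segments in $U_\delta$ to segments in $U_{L\delta}$.

**Step 1: the errors at all times decay fast.** Put $\Delta_t=\hat p\circ\varphi_t-\vartheta_t\circ\hat p$. We claim that on segments in $U_\delta$,
$$|\Delta_t(x_i)|\le C\delta\theta^i. \tag{16}$$
Since $f$ commutes with $\varphi_t$ and $g$ with $\vartheta_t$,
$$|\Delta_t(f(x))|\le b|\Delta_t(x)|+|\Delta(\varphi_tx)|+C|\Delta(x)|.$$
By (11), it follows that
$$|\Delta_t(x_{l+1})|\le b|\Delta_t(x_l)|+C\theta^l|x_l|^n. \tag{17}$$

By (5), $|x_l|\le\delta\max(\lambda^l,\nu^{l-i})$. Let $j\in[0,i]$ be the least integer with $\lambda^j\le\nu^{j-i}$. Then $|x_l|\le\delta\nu^{l-i}$ for $l\ge j$, and minimality gives $|x_j|\le C\delta\lambda^j$.

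The $\Delta_t$ have zero $N$-jet and uniformly bounded derivatives of order $N+1$. Hence
$$|\Delta_t(x_j)|\le C|x_j|^{m+1}|x_j|^n\le C\delta\theta^j\nu^{-n(i-j)}.$$
Iterating (17) from $j$ to $i$ yields
$$|\Delta_t(x_i)|\le C\delta\sum_{l=j}^i\theta^l(b\nu^{-n})^{i-l}.$$
Since $b\nu^{-n}<\theta$, this proves (16).

**Step 2: smoothing in time.** Put
$$p^t=\vartheta_{-t}\circ\hat p\circ\varphi_t,\qquad \bar p=\int_0^1p^t\,dt,\qquad E=p^1-p^0+\int_0^1V\circ p^t\,dt-V\circ\bar p.$$
Composition with a $C^q$ map is a $C^q$ operation on continuous paths over a compact interval. So $\bar p$ and $E$ are $C^q$. Differentiating
$$\bar p(\varphi_tx)=\int_t^{t+1}\vartheta_{t-t'}\big(\hat p(\varphi_{t'}x)\big)\,dt'$$
gives
$$\frac d{dt}\bar p(\varphi_tx)=(V\circ\bar p+E)(\varphi_tx). \tag{18}$$

We have $|p^t-\hat p|\le C|\Delta_t|$, and hence $|\bar p-\hat p|+|E|\le C\sup_t|\Delta_t|$. Thus $\bar p-p$ and $E$ are $O(|x|^{N+1})$. By (16), $|E(x_i)|\le C\delta\theta^i$ on segments in $U_\delta$.

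**Step 3: correction.** Put $\delta'=\delta/L^3$ and $\tilde E(x)=\chi(Lu/\delta')E(x)$. Along the orbit of $x$, consider the equation in $Y$
$$\dot y=V\big(\bar p(\varphi_tx)+y\big)-V\big(\bar p(\varphi_tx)\big)-\tilde E(\varphi_tx). \tag{19}$$
Let $\Phi_t(x,y)$ be the value at time $0$ of the solution that equals $y$ at time $t$. For small $x,y$ and $t,t'\in[0,1]$,
$$\Phi_{t+t'}(x,y)=\Phi_t\big(x,\Phi_{t'}(\varphi_tx,y)\big). \tag{20}$$
Gronwall's inequality gives
$$|\Phi_t(x,y)|\le C\Big(|y|+\sup_{t'\le t}|\tilde E(\varphi_{t'}x)|\Big). \tag{21}$$

Choose $\eta$ small, and then $\delta$ small. The implicit function theorem, applied to the integral form of (19), shows that $\Phi_1$ is $C^q_b$. The variational equation gives $D_y\Phi_1=A_0^{-1}+O(\delta+\eta)$, so $\|D_y\Phi_1\|\le a$. By (15), $\Phi_t(x,0)=0$ for $|u|\ge\delta'$ and $t\le1$. By (21), the remaining hypotheses of Lemma 5 hold for $\Phi_1$ with $\kappa=C\delta$. Let $h$ be the resulting map.

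**Step 4: invariance at intermediate times.** Fix $t\in[0,1]$. On $U_{\delta/L}$ define
$$\tilde h(x)=\Phi_t(x,h(\varphi_tx)).$$
Both $h$ and $\tilde h$ vanish for $|u|\ge L\delta'$. By (21), both are bounded by $C\delta\theta^i$ at the end of any segment $x_0,\dots,x_i$ in $U_{\delta/L}$. We may assume $C\delta<\eta$.

If $x\in U_{\delta/L}$ and $|u|<L\delta'$, then $f(x)\in U_{\delta/L}$. In that case (20) gives
$$\tilde h(x)=\Phi_{t+1}\big(x,h(\varphi_{t+1}x)\big)=\Phi_1\big(x,\tilde h(f(x))\big),$$
and so
$$|(h-\tilde h)(x)|\le a\,|(h-\tilde h)(f(x))|.$$
Iterate this inequality. Either the orbit reaches $\{|u|\ge L\delta'\}$ inside $U_{\delta/L}$, where the difference vanishes, or $|(h-\tilde h)(x)|\le C(a\theta)^i$ for every $i$. In both cases $h(x)=\tilde h(x)$.

For $x$ sufficiently near $0$, we have $\tilde E=E$ along $\varphi_{[0,1]}x$. Adding (18) and (19) then shows that $z=\bar p(\varphi_tx)+y$ solves $\dot z=V(z)$. The identity $h=\tilde h$ therefore says that $\pi=\bar p+h$ satisfies $\pi(\varphi_tx)=\vartheta_t(\pi(x))$. ∎

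## 6. Proof of Proposition D

**(a) Failure of $C^\infty$.** On $\mathbb R\times L^2(0,1)\times\mathbb R$, with Dirichlet conditions for $w$, consider
$$\dot u=u,\qquad w_t=w_{zz},\qquad \dot y=-\sqrt2\,y+\phi(u)\int_0^1w\,dz,$$
where $\phi(u)=e^{-1/u^2}$ and $\phi(0)=0$. Let $X_0$ be the $y$-axis and $X_1=\{y=0\}$.

The eigenvalues are $1$, $-\sqrt2$ and $-cj^2$ for $j\ge1$, where the first Dirichlet eigenvalue $c$ is transcendental. Since $1,\sqrt2,c$ are rationally independent, (NR$_N$) holds for every $N$. Corollary B gives a $C^k$ eigenfunction with differential $dy$ for every $k$.

Suppose the time-one map $f$ has a $C^\infty$ solution $\pi$ of (1). The $y$-axis is invariant, so $\psi=(\pi|_{X_0})^{-1}\circ\pi$ satisfies $\psi\circ f=e^{-\sqrt2}\psi$. Differentiating in $y$ shows that $\partial_y\psi(u,0,0)$ is invariant under $u\mapsto eu$. It therefore equals $1$.

Let $w_j$ be the normalized sine eigenfunctions, and put
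$$b_j=\int_0^1w_j,\qquad c_j=cj^2-\sqrt2,\qquad h_j(u)=D_w\psi(u,0,0)w_j.$$
Differentiating in the direction $w_j$ gives
$$h_j(u)=e^{-c_j}h_j(eu)+b_j\int_0^1e^{-c_jt}\phi(e^tu)\,dt.$$
Since $\phi$ is flat and $c_j$ is not an integer, all Taylor coefficients of $h_j$ at $0$ vanish. Multiply by $u^{-c_j}$ and telescope towards $0$. For small $u>0$ this gives
$$h_j(u)=-b_j\int_0^u(u/v)^{c_j}\phi(v)\,\frac{dv}v.$$
For odd $j$ we have $b_j=b_1/j\ne0$, so
$$|h_j(u)|\ge\frac{|b_1|}j\,2^{c_j}\int_0^{u/2}\phi(v)\,\frac{dv}v\longrightarrow\infty.$$
This contradicts the boundedness of the functional $D\psi(u,0,0)$.

**(b) The order.** This is a variant of Hartman's resonant example. Let $2\le m\le k$. Choose $0<\lambda<1<\mu$ with $\log\mu/\log\lambda$ irrational and $\Lambda:=\mu^k\lambda^m<\lambda$. Put
$$f(u,s,y)=\big(\mu u,\ \lambda s,\ \Lambda(y+u^ks^m)\big),$$
with $X_0$ the $y$-axis and $X_1=\{y=0\}$. Then (3) holds with this $m$ and $n=k$, and (NR$_{m+k-1}$) holds.

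A $C^k$ solution of (1) would give a locally invariant $C^k$ graph $\pi^{-1}(0)=\{y=w(u,s)\}$. Iterating its invariance equation from $(\mu^{-i}u,s)$ gives
$$\lambda^{-im}w(u,\lambda^is)-\mu^{ik}w(\mu^{-i}u,s)=i\,u^ks^m.$$
Apply a $k$th finite difference in $u$ and an $m$th finite difference in $s$, with a fixed small step. The first term stays bounded as $i\to\infty$ because $w\in C^m$, and the second because $w\in C^k$. The right side is unbounded, a contradiction.

**(c) Hyperbolicity.** Near the origin of $\mathbb C\times\mathbb R^2$, put
$$f(z,y,s)=\Big(R(z),\ \tfrac12\big(y+\phi(z)s\big),\ -\tfrac12s\Big),\qquad R(z)=ze^{\mathrm i(1+|z|^2)},\qquad\phi(z)=\operatorname{Re}\frac z{1-z}.$$
Let $X_0=\{s=0\}$ and let $X_1$ be the $s$-axis. Then $\sigma(A_0)=\{e^{\pm\mathrm i},1/2\}$ and $\sigma(A_1)=\{-1/2\}$. No power of $e^{\mathrm i}$ equals $-1$, so (NR$_N$) holds for all $N$.

Suppose $\pi$ is a $C^1$ solution. Then $\ker D\pi(z,0,0)$ is spanned by a vector $(*,h(z),1)$, and invariance gives $h(Rz)+h(z)=-\phi(z)$. So the alternating sum of $\phi$ vanishes over every small $R$-orbit of even period.

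There are arbitrarily small real $z>0$ for which $\omega=e^{\mathrm i(1+z^2)}$ is a root of unity of even order $2l$. Expanding the geometric series gives
$$\sum_{j=0}^{2l-1}(-1)^j\phi(\omega^jz)=\frac{2l\,z^l}{1-z^{2l}}\ne0,$$
a contradiction.

**(d) Nonuniqueness.** This phenomenon is classical. The map $f(u,s)=(2u,s/3)$ preserves $I=|u|^{\log3}|s|^{\log2}$. Extend $e^{-1/I}$ by zero on the axes. Then $u$ and $u(1+e^{-1/I})$ are both $C^\infty$ solutions of (1), and they define different foliations in every neighbourhood of $0$. ∎
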